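\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textnormal{(\alph*)}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}^1}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\step}[1]{\begin{center}#1\end{center}}

\title[Differential algebraicity of weighted walks: a short proof]
{Differential algebraicity of weighted walks\\ in the quarter plane: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
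By a theorem whose proof was completed by Dreyfus, the trivariate generating function of a weighted small step model in the quarter plane is differentially algebraic either in all of its variables or in none. We give a short proof of the whole theorem. It uses no difference Galois theory and no earlier classification of walks, only classical facts on algebraic curves and Weierstrass functions.
\end{abstract}

\maketitle

\section{Introduction}

\noindent\textbf{Framework.}
A \emph{model} is a family of weights $d_{i,j}\in[0,1]$, indexed by $(i,j)\in\{0,\pm1\}^2$, with sum $1$. Its step set is $\cS=\{(i,j): d_{i,j}\neq0\}$. We consider walks that start at the origin, take their steps in $\cS$ and stay in $\Z_{\geq0}^2$, and we weight each walk by the product of the weights of its steps. If $q_{i,j,n}$ is the total weight of the $n$-step walks ending at $(i,j)$, the generating function
\[
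Q(x,y;t)=\sum_{i,j,n\geq0}q_{i,j,n}\,x^iy^jt^n
\]
is holomorphic for $|x|,|y|,|t|<1$.

\medskip
\noindent\textbf{Statement of the main result.}
A meromorphic function $f(z_1,\dots,z_n)$ is \emph{$\partial_{z_i}$-algebraic} if $f,\partial_{z_i}f,\partial_{z_i}^2f,\dots$ are algebraically dependent over $\C(z_1,\dots,z_n)$. It is \emph{D-algebraic} if this holds for every $i$. We give a new proof of the main theorem of~\cite{Dr}.

\begin{theorem}\label{main}
For every model, the three conditions below are equivalent:
\begin{itemize}
\item $Q(x,y;t)$ is $\partial_x$-algebraic;
\item $Q(x,y;t)$ is $\partial_y$-algebraic;
\item $Q(x,y;t)$ is $\partial_t$-algebraic.
\end{itemize}
\end{theorem}

\noindent\textbf{State of the art.}
The existing proof is spread over several articles. Dreyfus, Hardouin, Roques and Singer used difference Galois theory to treat the variables $x$ and $y$, in genus one~\cite{DHRS18} and in genus zero~\cite{DHRS20}; see~\cite{DR} for weighted models of genus one. Dreyfus and Hardouin~\cite{DH} showed that $\partial_t$-algebraicity implies $\partial_x$-algebraicity, by Galois theory over a non-archimedean field. Bernardi, Bousquet-M\'elou and Raschel~\cite{BBMR} introduced decoupling functions and used them to prove D-algebraicity for nine unweighted models. Hardouin and Singer~\cite{HS} proved that, for weighted models with an infinite group, decoupling is equivalent to $\partial_x$-algebraicity; see also~\cite{EP}. Building on these works, Dreyfus~\cite{Dr} proved that $\partial_x$-algebraicity implies $\partial_t$-algebraicity, with one argument for finite groups and another for infinite groups. His main tool, a theorem on elliptic functions depending on a parameter, was later refined in~\cite{DEPR}.

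We assume none of these results. After setting aside some models with an algebraic series, we prove the implications
\[
\xymatrix@C=5em{
\partial_x\text{-algebraicity}\ar@{=>}[r]^-{\text{Prop.~\ref{decouple}}} &
xy=f_1(x)+f_2(y)+\Phi\ar@{=>}[d]^-{\text{Props.~\ref{zero}, \ref{one}}}\\
\partial_t\text{-algebraicity}\ar@{=>}[r]^-{\text{Prop.~\ref{length}}} &
\text{D-algebraicity,}
}
\]
where $\Phi$ changes sign under both involutions of the kernel curve. Three points make the proof short.

First, we substitute $t=1/S(x,y)$, where $S$ is the step polynomial. Differentiation in $t$ then becomes differentiation in $y$ for one boundary series and in $x$ for the other. Since the two series add up to $-xy$, the bottom arrow takes a few lines. It replaces the appeal to~\cite{DH}, in both genera, and we have not met this argument in the literature. (The result of~\cite{DH} is finer, as its hypothesis involves only one boundary series.)

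Second, the top arrow needs no uniformization and no analytic continuation. It comes from comparing the minimal polynomials of the two boundary series where both converge.

Third, the term $\Phi$ lets us treat finite and infinite groups together in the last arrow. There, a compactness argument supplies two periods, so we need no formula for them and no description of the domains of convergence on the curve.

Several ingredients are adapted from earlier work. The minimal polynomial argument goes back to H\"older and Ostrowski~\cite{Os}. Summing polar parts along an orbit is a form of the orbit residues of~\cite{DHRS18,HS}. Continuation by the two involutions comes from~\cite{FIM,KR}, and the correction by a $\zeta$-function is used for finite groups in~\cite{DR,Dr}. Proposition~\ref{elliptic} is a variant of the parametric theorem of~\cite{Dr,DEPR}.

\medskip
\noindent\textbf{Structure of the paper.}
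Section~\ref{sec:kernel} collects standard facts on the kernel, and Section~\ref{sec:prelim} the facts we need on D-algebraic functions. Both include proofs. Theorem~\ref{main} is proved in Section~\ref{sec:proof}.

\section{The kernel and its curve}\label{sec:kernel}

\subsection{Functional equation}
Write
\[
S(x,y)=\sum_{i,j} d_{i,j}x^iy^j=\sum_{j=-1}^1A_j(x)y^j=\sum_{i=-1}^1B_i(y)x^i,
\qquad K(x,y;t)=xy\,(1-tS(x,y)).
\]
Removing the last step of a walk gives the usual equation~\cite{BMM}
\begin{equation}\label{fe}
K(x,y;t)\,Q(x,y;t)=xy+F_1(x;t)+F_2(y;t),
\end{equation}
where
\[
F_1(x;t)=K(x,0;t)Q(x,0;t)-K(0,0;t)Q(0,0;t),\qquad F_2(y;t)=K(0,y;t)Q(0,y;t).
\]
We have placed the constant term so that $F_1(0;t)=0$. Let $D(x)=x^2\big((1-tA_0)^2-4t^2A_{-1}A_1\big)$ be the discriminant of $K$ with respect to $y$.

\begin{lemma}\label{rouche}
Let $|t|<1/4$. If $1/2\leq|x|\leq1$, then $K(x,\cdot\,;t)$ has exactly one root in $|y|<1/2$. The polynomial $D$ has a root in $|x|<1$. The same holds with $x$ and $y$ exchanged.
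\end{lemma}

\begin{proof}
Apply Rouch\'e's theorem twice. For $1/2\leq|x|\leq1$ and $|y|=1/2$ we have $|S|\leq4$, so $|K-xy|<|xy|$. For $|x|=1$ we have $|D-x^2|\leq2|t|+5|t|^2<1$.
\end{proof}

\subsection{Half-plane cases}

\begin{lemma}\label{half}
If $\cS$ lies in one of the seven half-planes
\[
i\geq0,\qquad j\geq0,\qquad i\geq j,\qquad j\geq i,\qquad i\leq0,\qquad j\leq0,\qquad i+j\leq0,
\]
then $Q$ is algebraic over $\C(x,y,t)$.
\end{lemma}

\begin{proof}
In the last three cases the walk never leaves an axis. Discarding the steps that cannot occur brings us to one of the first two. By symmetry we may thus assume that $\cS$ lies in $\{i\geq0\}$ or in $\{i\geq j\}$. A walk that stays in the upper half-plane then stays in the quadrant, so
\[
y(1-tS)Q=y-tA_{-1}(x)Q(x,0;t).
\]
Substitute for $y$ the power series $Y$ in $t$ defined by $Y=t(A_{-1}+A_0Y+A_1Y^2)$. This gives $tA_{-1}Q(x,0;t)=Y$, hence $Q=(1-Y/y)/(1-tS)$.
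\end{proof}

Theorem~\ref{main} holds for these models, and \emph{we exclude them from now on}. In particular $A_{\pm1}$ and $B_{\pm1}$ are nonzero.

\subsection{Genus of the curve}\label{sec:genus}
Let $\K=\Q(d_{i,j})$. Fix $t_0\in(0,1/4)$ transcendental over $\K$, and let $C$ be the algebraic closure of $\K(t_0)$ in $\C$. Every element of $C$ is the value at $t_0$ of a unique holomorphic germ that is algebraic over $\K(t)$, and this correspondence is a field isomorphism. So identities with coefficients in $C$ extend to all $t$ near $t_0$.

The equation $K(x,y;t_0)=0$ defines a curve of bidegree $(2,2)$ in $\PP\times\PP$, the \emph{kernel curve}. Its description below is well known~\cite{FIM,DHRS21}.

\begin{proposition}\label{curve}
If $\cS\not\subset\{i+j\geq0\}$, the kernel curve is smooth of genus one. Otherwise it is irreducible of genus zero, and its only singularity is a node at $(0,0)$. The two tangents there have slopes $m_\pm\in\C^*$, and $m_+/m_-$ is not a root of unity.
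\end{proposition}

\begin{proof}
A singular point in $(\C^*)^2$ would make $1/t_0$ a critical value of $S$, but these values are algebraic over $\K$. At a point $(0,y)$ of the curve with $y\in\C^*$, the number $y$ is a root of $B_{-1}$, hence algebraic over $\K$, so $\partial_xK=y(1-t_0B_0(y))\neq0$. The lines $x=\infty$, $y=0$ and $y=\infty$ are similar. Thus only the four corners can be singular. The corner $(0,0)$ is singular exactly when $d_{-1,-1}=d_{-1,0}=d_{0,-1}=0$, that is, when $\cS\subset\{i+j\geq0\}$. The other three corners correspond to half-planes that we have excluded.

Suppose that $(0,0)$ is singular. Then $d_{1,-1}d_{-1,1}\neq0$, because $A_{-1}B_{-1}\neq0$. The slopes are the roots of $t_0d_{-1,1}m^2-(1-t_0d_{0,0})m+t_0d_{1,-1}$. Therefore
\[
\frac{m_+}{m_-}+\frac{m_-}{m_+}+2=\frac{(1-t_0d_{0,0})^2}{t_0^2\,d_{1,-1}d_{-1,1}}
\]
is transcendental, and $m_+/m_-$ is not a root of unity. In particular the singularity is a node.

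If a $(2,2)$-curve splits into two curves, their intersection number is at least $2$. Having at most one node, our curve is therefore irreducible. Its arithmetic genus is one, which gives the genus in both cases.
\end{proof}

Let $E$ be the normalization of the kernel curve. Let $E^\circ$ be $E$ minus the two points above the node, if there is one. Put
\[
U_1=\{p\in E:|x(p)|<1\},\qquad U_2=\{p\in E:|y(p)|<1\}.
\]
By~\eqref{fe}, we have $F_1+F_2=-xy$ on $U_1\cap U_2$.

\begin{lemma}\label{overlap}
Every connected component of $U_1$ meets $U_2$, and conversely.
\end{lemma}

\begin{proof}
The map $x$ sends each component of $U_1$ onto the unit disc. In genus zero, each component thus contains a point above $x=0$; this point lies above the node, hence in $U_2$. In genus one, there is a single point above a root of $D$. So Lemma~\ref{rouche} shows that $U_1$ is connected and meets $U_2$. The converse is symmetric.
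\end{proof}

\subsection{Group of the walk}
Let $k=C(x,y)$ be the function field of $E$ over $C$. It is quadratic over $k_1=C(x)$ and over $k_2=C(y)$. Let $\iota_1$ and $\iota_2$ be the involutions with fixed fields $k_1$ and $k_2$. They generate the \emph{group of the walk} $G$, which also acts on $E$ and on $E^\circ$. Put $\sigma=\iota_1\iota_2$.

The vector field $\delta=(\partial_yK)\,\partial_x-(\partial_xK)\,\partial_y$ is tangent to the curve. It is holomorphic and nowhere zero on $E^\circ$. This includes the points at infinity, since inverting $x$ or $y$ gives the same formula, up to sign, for the transformed kernel. The function $\delta x$ is a square root of $D(x)$, so $\iota_1$ changes its sign. The same applies to $\delta y$ and $\iota_2$. Hence
\[
\iota_1\delta=-\delta\iota_1,\qquad \iota_2\delta=-\delta\iota_2 .
\]

\begin{lemma}\label{orbits}
If $G$ is infinite, then every $\sigma$-orbit in $E^\circ$ is infinite, and $k_1\cap k_2=C$.
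\end{lemma}

\begin{proof}
The automorphism $\sigma$ has infinite order and commutes with $\delta$. Suppose that $\sigma^n$ fixes $p\in E^\circ$. In a local coordinate $z$ at $p$ with $\delta=d/dz$, it is a translation with a fixed point. So $\sigma^n$ is the identity and $n=0$. An element of $k_1\cap k_2$ is constant on an infinite orbit, hence constant.
\end{proof}

\section{Preliminaries on D-algebraic functions}\label{sec:prelim}

Say that a family of meromorphic functions on a domain has \emph{finite rank} if it generates a field of finite transcendence degree over $\Q$. This means that, for some $d$, any $d+1$ of its members satisfy a nontrivial polynomial relation over $\Q$. Finite rank is therefore preserved by analytic continuation. For a family of holomorphic functions, it is also preserved by substituting any holomorphic map for the variables, and in particular by giving values to some of them. The next two lemmas are standard; see for instance~\cite[Section~6]{BBMR}.

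\begin{lemma}\label{rank}
A function $f(z_1,\dots,z_n)$ is $\partial_{z_i}$-algebraic if and only if $(\partial_{z_i}^mf)_{m\geq0}$ has finite rank. It is D-algebraic if and only if the family of all its partial derivatives $\partial^\alpha f$ has finite rank.
\end{lemma}

\begin{proof}
Finite rank clearly suffices. Conversely, take an equation in $z_i$ of least order, and of least degree for that order. Differentiating it shows that, for all large $N$, the function $\partial_{z_i}^Nf$ is rational in $f,\dots,\partial_{z_i}^{N-1}f$, the variables and finitely many constants. This proves the first claim.

Suppose now that such a relation holds for every $i$, with a common $N$. Differentiating these relations expresses each $\partial^\alpha f$ with $\max_i\alpha_i\geq N$ through derivatives of smaller total order. By induction, all derivatives lie in one finitely generated field.
\end{proof}

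\begin{lemma}[Closure properties]\label{closure}\leavevmode
\begin{enumerate}
\item The D-algebraic functions on a domain form a field, which is stable under derivations and contains the algebraic functions.
\item Let $g$ be a holomorphic map with D-algebraic components. If $f$ is D-algebraic and holomorphic at some point of the image of $g$, then $f\circ g$ is D-algebraic. If $g$ has a local inverse, its components are D-algebraic.
\item Let $f(\omega,z)\neq0$ be D-algebraic, with a zero or a pole along the graph $\omega=a(z)$ of a holomorphic function. Then $a$ is D-algebraic, and so are the Laurent coefficients of $f$ in powers of $\omega-a(z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from Lemma~\ref{rank}. So does (b): the derivatives of $f\circ g$ are polynomials in the $(\partial^\alpha f)\circ g$ and the derivatives of $g$, and those of $g^{-1}$ are rational in the $(\partial^\alpha g)\circ g^{-1}$.

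For (c), work near a generic point of the graph. One of $f$ and $1/f$, say $h$, is holomorphic there and vanishes to some order $m\geq1$ along the graph. The map $(\omega,z)\mapsto(\partial_\omega^{m-1}h,z)$ has a local inverse, which sends $(0,z)$ to $(a(z),z)$. So $a$ is D-algebraic by (b). Up to factorials, the Laurent coefficients are the restrictions to the graph of the $\omega$-derivatives of $(\omega-a)^mf$.
\end{proof}

We use three classical facts on the Weierstrass functions $\zeta$ and $\wp=-\zeta'$.
\begin{itemize}
\item As functions of $\omega$ and of the invariants $g_2,g_3$, they generate a field $\Q(\omega,g_2,g_3,\zeta,\wp,\wp')$ that is stable under $\partial_\omega$, $\partial_{g_2}$ and $\partial_{g_3}$. These are the formulas of Frobenius and Stickelberger~\cite{FS}; see~\cite[(18.6.19)--(18.6.22)]{AS}.
\item If $\lambda_1,\lambda_2$ is a basis of periods and $\eta_j=\zeta(\omega+\lambda_j)-\zeta(\omega)$, then $\lambda_1\eta_2-\lambda_2\eta_1=\pm2\pi\mathbf{i}$ (Legendre's relation, \cite[\S20.411]{WW}).
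\item An elliptic function with polar parts $\sum_mc_{j,m}(\omega-a_j)^{-m-1}$ at a full set of inequivalent poles $a_j$ differs by a constant from $\sum_{j,m}\frac{(-1)^m}{m!}c_{j,m}\zeta^{(m)}(\omega-a_j)$ (Hermite's formula, \cite[\S20.52]{WW}).
\end{itemize}
By the first fact, $\zeta$ and $\wp$ are D-algebraic in $(\omega,g_2,g_3)$. The periods are poles of $\wp$, so they are D-algebraic in $(g_2,g_3)$ by Lemma~\ref{closure}(c). The map $(g_2,g_3)\mapsto(\lambda_1,\lambda_2)$ is locally biholomorphic. By Lemma~\ref{closure}(b), $\zeta$ is thus also D-algebraic in $(\omega,\lambda_1,\lambda_2)$.

\begin{proposition}\label{elliptic}
Let $\lambda_1(t),\lambda_2(t)$ be D-algebraic and holomorphic near $t_0$, with $\lambda_1(t_0),\lambda_2(t_0)$ linearly independent over $\mathbb R$. Let $H(\omega;t)$ and $\Phi(\omega;t)$ be meromorphic near $\C\times\{t_0\}$, where $\Phi$ is D-algebraic and has periods $\lambda_1,\lambda_2$. Assume that:
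\begin{enumerate}
\item $H(\omega+\lambda_j;t)=H(\omega;t)+n_j\Phi(\omega;t)$ for $j=1,2$, with $n_j\in\Z$;
\item near each point of $\C\times\{t_0\}$, $H$ is the sum of a holomorphic function and a D-algebraic one.
\end{enumerate}
Then $H(\omega;t)-H(\omega';t)$ is D-algebraic in $(\omega,\omega',t)$.
\end{proposition}

\begin{proof}
Let $\zeta$ be attached to the lattice $\Z\lambda_1(t)+\Z\lambda_2(t)$; it is D-algebraic in $(\omega,t)$. By Legendre's relation, the system $\alpha\lambda_j+\beta\eta_j=n_j$ has a solution $\alpha(t),\beta(t)$, which is D-algebraic. Replacing $H$ by $H-(\alpha\omega+\beta\zeta)\Phi$, we may assume that $n_1=n_2=0$.

A period parallelogram is compact. So $H$ extends to $\C\times T$ for a small disc $T$ around $t_0$, and (b) holds everywhere on $\C\times T$. Over a suitable subdisc of $T$, the poles of $H$ form, modulo periods, finitely many disjoint graphs $\omega=a_j(t)$. By (b) and Lemma~\ref{closure}(c), the $a_j$ and the coefficients of the polar parts are D-algebraic. Hermite's formula now writes $H$ as a D-algebraic function plus a function of $t$ alone.
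\end{proof}

\section{Differential algebraicity of the series}\label{sec:proof}

Exchanging $x$ and $y$ gives another model. To prove Theorem~\ref{main}, it is therefore enough to show that $Q$ is D-algebraic as soon as it is $\partial_t$-algebraic or $\partial_x$-algebraic. We use Lemmas~\ref{rank} and~\ref{closure} freely.

\begin{lemma}\label{reduce}
If $F_1(x;t)$ or $F_1(x;t)-F_1(x';t)$ is D-algebraic, then so is $Q$.
\end{lemma}

\begin{proof}
Setting $x'=0$ reduces the second case to the first. For $1/2<|y|<1$ and $|t|<1/4$, Lemma~\ref{rouche} provides an algebraic function $X(y;t)$ with $|X|<1/2$ and $K(X,y;t)=0$. By~\eqref{fe}, $F_2(y;t)=-Xy-F_1(X;t)$ is D-algebraic. Hence so is $Q=(xy+F_1+F_2)/K$.
\end{proof}

\subsection{The length variable}

\begin{proposition}\label{length}
If $Q$ is $\partial_t$-algebraic, then it is D-algebraic.
\end{proposition}

\begin{proof}
Specializing $x$ or $y$ to $0$ shows that $F_1$ and $F_2$ are $\partial_t$-algebraic. Since $A_{-1}\neq0$, there is a domain on which $0<|x|,|y|<1$ and $|S(x,y)|>1$. On this domain, put
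\[
\rho_1(x,y)=F_1\big(x;1/S(x,y)\big),\qquad \rho_2(x,y)=F_2\big(y;1/S(x,y)\big).
\]
By~\eqref{fe}, $\rho_1+\rho_2=-xy$.

The $y$-derivatives of $\rho_1$ are linear combinations over $\K(x,y)$ of the functions $(\partial_t^mF_1)(x;1/S)$, which form a family of finite rank. So $\rho_1$ is $\partial_y$-algebraic. In the same way $\rho_2$ is $\partial_x$-algebraic, and therefore so is $\rho_1=-xy-\rho_2$. Thus $\rho_1$ is D-algebraic. The map $(x,y)\mapsto(x,1/S)$ is locally invertible at a generic point, so $F_1$ is D-algebraic. We conclude by Lemma~\ref{reduce}.
\end{proof}

\subsection{Decoupling}
In this subsection $t=t_0$ is fixed.

\begin{proposition}\label{decouple}
If $Q$ is $\partial_x$-algebraic, then there are $f_1\in k_1$, $f_2\in k_2$ and $\Phi\in k$ such that
\begin{equation}\label{dec}
xy=f_1+f_2+\Phi,\qquad \iota_1\Phi=\iota_2\Phi=-\Phi .
\end{equation}
\end{proposition}

\begin{proof}
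Suppose first that $G$ is finite. Give the $\Q$-span of the orbit of $xy$ a $G$-invariant scalar product. A vector orthogonal to the fixed spaces of $\iota_1$ and $\iota_2$ is sent to its opposite by both. Projecting $xy$ orthogonally onto the sum of the fixed spaces thus gives~\eqref{dec}.

Suppose now that $G$ is infinite. We shall obtain~\eqref{dec} with $\Phi=0$.

\step{Step 1: Decoupling up to a differential operator.}

We claim that $L(xy)=e_1+e_2$ for some nonzero $L\in C[\delta^2]$, $e_1\in k_1$ and $e_2\in k_2$. Put
\[
u_j=\delta^{2j}F_1\ \text{ on }U_1,\qquad v_j=-\delta^{2j}F_2\ \text{ on }U_2,\qquad \beta_j=\delta^{2j}(xy)\in k .
\]
Then $u_j=v_j-\beta_j$ on $U_1\cap U_2$. On functions of $x$, the operator $\delta^2$ acts as $D\partial_x^2+\frac12D'\partial_x$. So the $u_j$ are $\iota_1$-invariant, and by hypothesis they form a family of finite rank. Similarly the $v_j$ are $\iota_2$-invariant.

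Consider the polynomials $P\in k[X_0,\dots,X_n]$ such that $P(u)=0$ on $U_1\cap U_2$. For large $n$ there are nonzero ones. By Lemma~\ref{overlap}, the condition is equivalent to $P(u)=0$ on $U_1$, and also to $P(v-\beta)=0$ on $U_2$. Order the monomials by degree, then lexicographically. Among the nonzero solutions, take the monic one $P$ whose leading monomial is least. It is unique and not constant.

Applying $\iota_1$ to the coefficients of $P$ gives another monic polynomial with the same leading monomial that vanishes at $u$ on $U_1$. By uniqueness, $P(X)\in k_1[X]$. Translation preserves leading terms, so $P(X-\beta)$ is the least monic polynomial that vanishes at $v$ on $U_2$. For the same reason, $P(X-\beta)\in k_2[X]$.

Some iterated partial derivative of $P$ has degree exactly one; write it $\sum_jc_jX_j+e_1$. Then
\[
\sum_jc_jX_j+e_1\in k_1[X],\qquad \sum_jc_j(X_j-\beta_j)+e_1\in k_2[X].
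\]
Hence $e_1\in k_1$, $e_2:=\sum_jc_j\beta_j-e_1\in k_2$, and $c_j\in k_1\cap k_2=C$ by Lemma~\ref{orbits}. The claim holds with $L=\sum_jc_j\delta^{2j}$.

\step{Step 2: Removing the operator.}

Let $\mathcal P=\prod_pk/\mathcal O_p$ be the space of families of polar parts. Here $p$ runs over the $C$-points of $E^\circ$, and $\mathcal O_p$ is the local ring at $p$. Write $[h]$ for the image of $h\in k$ in $\mathcal P$; it has finite support. Both $G$ and $L$ act on $\mathcal P$, and the two actions commute. Since $\delta$ does not vanish on $E^\circ$, the operator $L$ raises the order of every pole by the order of $L$. So $L$ is injective on $\mathcal P$ and preserves supports.

Put $b=xy-\iota_1(xy)$. Then $Lb=e_2-\iota_1e_2=(1-\sigma)e_2$. All $\sigma$-orbits are infinite, so the sum
\[
\theta=\sum_{n\geq0}\sigma^n[b]
\]
has finitely many nonzero terms at each point, and defines an element of $\mathcal P$. Telescoping gives
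\[
L\theta=[e_2],\qquad\text{hence}\qquad L([xy]-\theta)=[e_1].
\]
It follows that $\theta$ has finite support and is $\iota_2$-invariant. It therefore prescribes finitely many polar parts on the $y$-line, and partial fractions give $f_2\in k_2$ with exactly these polar parts. Thus $[f_2]=\theta$. In the same way, $[xy]-\theta=[f_1]$ with $f_1\in k_1$. In genus zero, the node is the only point of the kernel curve with $x=0$ or $y=0$, so $f_1$, $f_2$ and $xy$ have no pole above it. In both genera, $xy-f_1-f_2$ has no pole on $E$. It is a constant, which we add to $f_1$.
\end{proof}

It remains to show that~\eqref{dec} makes $Q$ D-algebraic. We let $t$ vary near $t_0$, as explained in Section~\ref{sec:genus}, and put
\[
h_1(x;t)=F_1+f_1,\qquad h_2(y;t)=-F_2-f_2 .
\]
By~\eqref{fe} and~\eqref{dec}, on the kernel curve we have
\begin{equation}\label{glue}
h_1=h_2-\Phi\qquad\text{whenever }|x|,|y|<1 .
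\end{equation}

\subsection{Genus zero case}

\begin{proposition}\label{zero}
If the kernel curve has genus zero and~\eqref{dec} holds, then $Q$ is D-algebraic.
\end{proposition}

\begin{proof}
Let $a(x)$ and $b(y)$ be meromorphic at $0$ and equal on both branches of the node. We claim that they are constant. Otherwise, after subtracting a common constant, their leading terms are $\alpha x^n$ and $\beta y^n$ with $n\neq0$. Then $\alpha=\beta m_+^n=\beta m_-^n$, contrary to Proposition~\ref{curve}.

The claim applies to $\Phi^2\in k_1\cap k_2$. So $\Phi$ is constant, and $\Phi=0$ because $\iota_1\Phi=-\Phi$. By~\eqref{glue}, the claim then applies to $h_1$ and $h_2$, for every real $t$ near $t_0$ that is transcendental over $\K$. Thus $h_1$ does not depend on $x$. So $F_1(x;t)-F_1(x';t)=f_1(x';t)-f_1(x;t)$ is algebraic, and Lemma~\ref{reduce} applies.
\end{proof}

\subsection{Genus one case}

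\begin{proposition}\label{one}
If the kernel curve has genus one and~\eqref{dec} holds, then $Q$ is D-algebraic.
\end{proposition}

\begin{proof}
Over $C$, the curve is isomorphic to a Weierstrass cubic. For $t$ in a small disc $T$ around $t_0$, this gives a universal covering $\omega\mapsto(x(\omega;t),y(\omega;t))$ of the curve $K(x,y;t)=0$, holomorphic in $(\omega,t)$. The invariants $g_2,g_3$ are algebraic in $t$. Each element of $k$ becomes a rational function of $\wp$ and $\wp'$ with coefficients algebraic in $t$, and is therefore D-algebraic in $(\omega,t)$. We view $h_1$ and $h_2$ as functions of $(\omega,t)$, defined where $|x|<1$ and where $|y|<1$ respectively.

Since $\iota_1$ and $\iota_2$ reverse $\delta$, they lift to maps of the form $\omega\mapsto c(t)-\omega$, which we denote by the same letters. Let $\Gamma$ be the group generated by these two maps and the translations by periods. Every $\gamma\in\Gamma$ has the form
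\[
\gamma(\omega,t)=(\pm\omega+\lambda(t),t),\qquad\text{and}\qquad\Phi\circ\gamma=\pm\Phi\ \text{ with the same sign}.
\]
The function $\lambda$ lifts a $C$-point of the curve. It is thus a pole of $\wp$ or a zero of $\wp-a$ with $a\in C$, so it is D-algebraic by Lemma~\ref{closure}(c). We write $\gamma\omega=\pm\omega+\lambda(t_0)$.

\step{Step 1: Continuation of $h_1$.}

From now on $U_1$ and $U_2$ denote the subsets $\{|x|<1\}$ and $\{|y|<1\}$ of the $\omega$-plane, at $t=t_0$. Let $V_1=\{|x|\leq1/2\}$ and $V_2=\{|y|\leq1/2\}$. These two sets are compact modulo periods. So there is $r>0$ such that, for $\nu=1,2$, every disc of radius $r$ centred in $V_\nu$ lies in $U_\nu$.

Call a meromorphic germ at $(\omega,t_0)$ \emph{admissible} if it can be written
\begin{equation}\label{adm}
h_\nu\circ\gamma+n\Phi,\qquad\text{with }\nu\in\{1,2\},\quad\gamma\in\Gamma,\quad n\in\Z,\quad\gamma\omega\in U_\nu .
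\end{equation}
We can always choose this expression so that $\gamma\omega\in V_\nu$. Indeed, suppose for instance that $\nu=1$ and $\gamma\omega\notin V_1$. By Lemma~\ref{rouche}, one of $\gamma\omega$ and $\iota_1\gamma\omega$ lies in $V_2$. As $h_1\circ\iota_1=h_1$, we may assume that it is $\gamma\omega$. Then~\eqref{glue} gives $h_1\circ\gamma=h_2\circ\gamma\mp\Phi$.

Each $\gamma$ is an isometry of the $\omega$-plane. So every admissible germ extends, through admissible germs, along the disc of radius $r$ around its base point. Since $r$ is uniform and $\C$ is simply connected, the monodromy theorem applies. It extends any chosen germ of $h_1$ to a function $H$, meromorphic near $\C\times\{t_0\}$, all of whose germs along this line are admissible. By~\eqref{adm}, each of these germs is the sum of a holomorphic germ and an element of $k$. This is hypothesis (b) of Proposition~\ref{elliptic}.

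\step{Step 2: Two quasi-periods of $H$.}

Call $\lambda(t)$ a \emph{quasi-period} if translation by $\lambda$ belongs to $\Gamma$ and $H(\omega+\lambda;t)-H(\omega;t)\in\Z\Phi$. Cover each $V_\nu$, modulo periods, by finitely many discs $B\subset U_\nu$ of radius $r$. For every $\omega\in\C$, write the germ of $H$ at $(\omega,t_0)$ in the form~\eqref{adm}, with $\gamma\omega$ in one of the discs $B$ attached to $V_\nu$. By the identity theorem,
\[
H\circ\gamma^{-1}-h_\nu\in\Z\Phi\qquad\text{along all of }B .
\]
Define the \emph{type} of $\omega$ to be the triple formed by $\nu$, $B$ and the sign of $\gamma$. There are finitely many types.

Let $\omega$ and $\omega'$ have the same type, with associated elements $\gamma$ and $\gamma'$. Then $H\circ\gamma^{-1}-H\circ\gamma'^{-1}\in\Z\Phi$ along $B$, and hence everywhere. So $\gamma'^{-1}\gamma$ is the translation by a quasi-period $\lambda$, and
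\[
|\omega+\lambda(t_0)-\omega'|=|\gamma\omega-\gamma'\omega'|<2r .
\]
Fixing one point $\omega$ of each type, we see that every $\omega'\in\C$ is within a bounded distance of the value at $t_0$ of a quasi-period. These values cannot all lie on a line. Thus two quasi-periods $\lambda_1,\lambda_2$ are linearly independent over $\mathbb R$ at $t_0$. They are D-algebraic and they are periods of $\Phi$, since they come from translations in $\Gamma$.

\step{Step 3: Conclusion.}

By Proposition~\ref{elliptic}, $H(\omega;t)-H(\omega';t)$ is D-algebraic. Near the point where the continuation started, $H=F_1(x(\omega;t);t)+f_1$, and $f_1$ is D-algebraic. Inverting $(\omega,t)\mapsto(x(\omega;t),t)$ at a generic point nearby, we find that $F_1(x;t)-F_1(x';t)$ is D-algebraic. Lemma~\ref{reduce} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For the models of Lemma~\ref{half}, all three conditions hold. For any other model, $Q$ is D-algebraic if it is $\partial_t$-algebraic, by Proposition~\ref{length}. It is D-algebraic if it is $\partial_x$-algebraic, by Propositions~\ref{decouple}, \ref{zero} and~\ref{one}. By symmetry, the same is true if it is $\partial_y$-algebraic. So each of the three conditions implies the other two.
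\end{proof}

\begin{remark}
Outside the cases of Lemma~\ref{half}, we have also shown that the three conditions are equivalent to~\eqref{dec}. This recovers the D-algebraicity of the models with a finite group~\cite{Dr}, and the decoupling criterion of~\cite{HS} for the others. By~\cite{DHRS20}, the hypothesis of Proposition~\ref{zero} is in fact never satisfied, but the proof of Theorem~\ref{main} does not require this.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AS}
M.~Abramowitz and I.~A. Stegun, \emph{Handbook of Mathematical Functions}, National Bureau of Standards, 1964.

\bibitem{BBMR}
O.~Bernardi, M.~Bousquet-M\'elou and K.~Raschel, Counting quadrant walks via Tutte's invariant method, \emph{Comb. Theory} \textbf{1} (2021), no.~3.

\bibitem{BMM}
M.~Bousquet-M\'elou and M.~Mishna, Walks with small steps in the quarter plane, \emph{Contemp. Math.} \textbf{520} (2010), 1--39.

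\bibitem{Dr}
T.~Dreyfus, Differential algebraic generating functions of weighted walks in the quarter plane, \emph{S\'em. Lothar. Combin.} \textbf{87B} (2023), Art.~10; arXiv:2104.05505.

\bibitem{DEPR}
T.~Dreyfus, A.~Elvey Price and K.~Raschel, Enumeration of weighted quadrant walks: criteria for algebraicity and D-finiteness, arXiv:2409.12806.

\bibitem{DH}
T.~Dreyfus and C.~Hardouin, Length derivative of the generating function of walks confined in the quarter plane, \emph{Confluentes Math.} \textbf{13} (2021), no.~2, 39--92.

\bibitem{DHRS18}
T.~Dreyfus, C.~Hardouin, J.~Roques and M.~F. Singer, On the nature of the generating series of walks in the quarter plane, \emph{Invent. Math.} \textbf{213} (2018), 139--203.

\bibitem{DHRS20}
T.~Dreyfus, C.~Hardouin, J.~Roques and M.~F. Singer, Walks in the quarter plane: genus zero case, \emph{J. Combin. Theory Ser. A} \textbf{174} (2020), 105251.

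\bibitem{DHRS21}
T.~Dreyfus, C.~Hardouin, J.~Roques and M.~F. Singer, On the kernel curves associated with walks in the quarter plane, in \emph{Transcendence in Algebra, Combinatorics, Geometry and Number Theory}, Springer, 2021, 61--89.

\bibitem{DR}
T.~Dreyfus and K.~Raschel, Differential transcendence \& algebraicity criteria for the series counting weighted quadrant walks, \emph{Publ. Math. Besan\c{c}on} (2019), no.~1, 41--80.

\bibitem{EP}
A.~Elvey Price, Enumeration of three quadrant walks with small steps and walks on other $M$-quadrant cones, arXiv:2204.06847.

\bibitem{FIM}
G.~Fayolle, R.~Iasnogorodski and V.~Malyshev, \emph{Random Walks in the Quarter Plane}, 2nd ed., Springer, 2017.

\bibitem{FS}
G.~Frobenius and L.~Stickelberger, Ueber die Differentiation der elliptischen Functionen nach den Perioden und Invarianten, \emph{J. Reine Angew. Math.} \textbf{92} (1882), 311--327.

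\bibitem{HS}
C.~Hardouin and M.~F. Singer, On differentially algebraic generating series for walks in the quarter plane, \emph{Selecta Math. (N.S.)} \textbf{27} (2021), Paper~89.

\bibitem{KR}
I.~Kurkova and K.~Raschel, On the functions counting walks with small steps in the quarter plane, \emph{Publ. Math. Inst. Hautes \'Etudes Sci.} \textbf{116} (2012), 69--114.

\bibitem{Os}
A.~Ostrowski, \"Uber Dirichletsche Reihen und algebraische Differentialgleichungen, \emph{Math. Z.} \textbf{8} (1920), 241--298.

\bibitem{WW}
E.~T. Whittaker and G.~N. Watson, \emph{A Course of Modern Analysis}, 4th ed., Cambridge University Press, 1927.

\end{thebibliography}

\end{document}
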